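\documentclass{article}

\usepackage[left=1.3in,top=1.3in,right=1.3in,bottom=1.3in,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\Reac}{\mathcal R}

\title{Non-equilibrium potential and Lyapunov functions\\ for complex balanced systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anderson, Craciun, Gopalkrishnan, and Wiuf proved that the scaled non-equilibrium potential of a complex balanced reaction system converges to the Lyapunov function of Horn and Jackson, both on the full lattice and on irreducible components. Their proof for components relies on a structure theorem for reachability at large copy numbers and on the continuous dependence of the equilibrium on its compatibility class. We prove the whole theorem without either result. The state that controls the normalizing constant is given by an explicit formula: in volume $V$, it is reached by repeating one batch of $O(\sqrt V)$ reactions $\lfloor\sqrt V\rfloor$ times.
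\end{abstract}

\section{Introduction}

Reaction networks describe interacting populations in cell biology, epidemiology, and ecology. The same network may be modeled by a Markov chain for the counts of its species or by a differential equation for their concentrations \cite{AK2015}. This paper gives a short proof of a theorem that links the long-term behavior of the two models when the system is complex balanced.

Horn and Jackson \cite{HJ1972} showed in 1972 that a positive complex balanced equilibrium $c$ of the deterministic model has the Lyapunov function
\begin{equation}\label{eq:V}
  \V(x)=\sum_{i=1}^d \big[x_i(\ln x_i-\ln c_i-1)+c_i\big].
\end{equation}
In the same year, Kurtz \cite{Kurtz72} obtained the deterministic model as the limit of the stochastic one, on bounded time intervals, as the volume $V$ grows. A probabilistic reading of \eqref{eq:V} for detailed balanced systems can be found in Whittle \cite{Whittle86}. For complex balanced systems, Anderson, Craciun, and Kurtz \cite{ACK2010} found that the stationary distribution on an irreducible component $\Gamma$ is a product of Poisson distributions, restricted to $\Gamma$ and divided by a normalizing constant $Z_\Gamma^V$. Anderson, Craciun, Gopalkrishnan, and Wiuf \cite[Theorem~8]{ACGW2015} then recovered \eqref{eq:V} as a scaling limit of this distribution. That result, the main theorem of \cite{ACGW2015}, is the one we reprove.

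On the full lattice the limit follows from Stirling's formula, and this part was extended to other kinetics by Anderson and Nguyen \cite{AN2019}. The difficulty lies in showing that $Z_\Gamma^V$ is not exponentially small. The only earlier proof of this that we know is the one in \cite{ACGW2015}, which finds a state of $\Gamma$ near $Vc$ in four steps. It first invokes work of Paulev\'e, Craciun, and Koeppl \cite{PCK2014} to identify $\Gamma$, away from the boundary, with a coset of the lattice generated by the reaction vectors. That work uses an integer relation among the reaction vectors, a basis of the lattice, and a connected family of fundamental cells. The proof then introduces an auxiliary equilibrium for each $V$, appeals to a continuity theorem to show that these equilibria converge to $c$, and rounds each of them to the lattice.

We replace these four steps by the formula \eqref{eq:batch} below. The state it defines is the last term of an arithmetic progression, and to see that it lies in $\Gamma$ one only has to check an inequality at the two ends of the progression.

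The other ingredients are not new. The use of Stirling's formula and the bound on $Z^V_\Gamma$ by a single term come from \cite{ACGW2015}. Making coefficients non-negative by adding a positive relation is a standard device, used in \cite{PCK2014}. Following a straight line by repeating a short sequence of reactions is familiar from the theory of Petri nets; see \cite{ADH2022} for the condition under which a sequence can be iterated, and \cite[Section~4]{BER2020} for the passage from continuous to discrete runs. The verification of the Lyapunov property is the classical one \cite{HJ1972,Feinberg79,Anderson2014}. Each of these ingredients, apart from Stirling's formula, is proved below where it is used.

The object whose limit is taken is the following.

\begin{definition}
If $\pi$ is a probability distribution that is positive on a countable set $\Gamma$, its \emph{non-equilibrium potential} is the function $x\mapsto-\ln\pi(x)$ on $\Gamma$.
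\end{definition}

An example shows the idea of the proof.

\begin{example}\label{ex:enzyme}
Consider the enzymatic network
\[
  A+E\rightleftharpoons C\rightleftharpoons B+E,
\]
with rate constant $1$ for the two reactions that produce $C$ and $4$ for the two that consume it. With the species ordered as $(A,B,E,C)$, the point $c=(4,4,1,1)$ is a complex balanced equilibrium. Let $V=N^2$ for an integer $N\ge3$, and let $\Gamma$ be the irreducible component containing $(7V,V,V,V)$.

We can move from this state to $Vc$ by firing each of $A+E\to C$ and $C\to B+E$ a total of $3V$ times. The order matters, since there are only $2V$ enzyme molecules, free or bound. We therefore divide the work into $N$ batches, each of which fires both reactions $3N$ times. A batch uses $3N$ molecules of each of $A$, $E$, and $C$. After $j$ batches the state is
\[
  (7V-3Nj,\ V+3Nj,\ V,\ V),\qquad 0\le j\le N,
\]
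so these molecules are always available. Hence $Vc\in\Gamma$. The constant $Z_\Gamma^V$ is then at least the Poisson weight of $Vc$, which is of order $V^{-2}$. \hfill$\square$
\end{example}

The same division into batches works for every complex balanced system. Section~\ref{sec:background} fixes notation and recalls the relevant results. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:discussion} comments on the hypotheses.

\section{Reaction systems and previous results}\label{sec:background}

\subsection{Reaction networks}

A \emph{reaction network} $\{\Sp,\C,\Reac\}$ consists of $d$ species, a finite set of complexes $\C\subset\Z^d_{\ge0}$, and reactions $\nu_k\to\nu_k'$, $k=1,\dots,m$, between complexes. The \emph{reaction vectors} $\zeta_k=\nu_k'-\nu_k$ span the \emph{stoichiometric subspace} $S\subset\R^d$. The \emph{positive stoichiometric compatibility class} of $x\in\R^d_{>0}$ is $(x+S)\cap\R^d_{>0}$. Inequalities between vectors are componentwise, and we write $x^\nu=\prod_i x_i^{\nu_i}$ and $|\nu|=\sum_i\nu_i$.

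\subsection{Dynamical system models}

Fix rate constants $\kappa_1,\dots,\kappa_m>0$.

\subsubsection{Stochastic models}

Under the classical scaling, the rate constants in volume $V>0$ are $\kappa_k^V=\kappa_kV^{1-|\nu_k|}$. The stochastic mass-action model is the Markov chain on $\Z^d_{\ge0}$ in which reaction $k$ takes $x$ to $x+\zeta_k$ at rate
\[
  \lambda_k^V(x)=\kappa_k^V\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-\nu_{ki}+1).
\]
This rate is positive exactly when $x\ge\nu_k$. A set $\Gamma\subset\Z^d_{\ge0}$ is therefore \emph{closed} for the chain when, for every $k$,
\begin{equation}\label{eq:closed}
  x\in\Gamma\ \text{ and }\ x\ge\nu_k\quad\Longrightarrow\quad x+\zeta_k\in\Gamma .
\end{equation}
An \emph{irreducible component} is a non-empty closed set whose states can all be reached from one another.

\subsubsection{Deterministic models and complex balanced equilibria}

The deterministic mass-action model is
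\begin{equation}\label{eq:ode}
  \dot x=f(x),\qquad f(x)=\sum_k\kappa_kx^{\nu_k}\zeta_k .
\end{equation}
A point $c\in\R^d_{>0}$ is \emph{complex balanced} if
\[
  \sum_{k:\,\nu_k'=z}\kappa_kc^{\nu_k}=\sum_{k:\,\nu_k=z}\kappa_kc^{\nu_k}\qquad\text{for every } z\in\C .
\]
Multiplying by $h(z)$, for any function $h\colon\C\to\R$, and summing over $z$ gives
\begin{equation}\label{eq:balance}
  \sum_k\kappa_kc^{\nu_k}\big(h(\nu_k')-h(\nu_k)\big)=0 .
\end{equation}
Taking for $h$ the coordinate functions shows that $c$ is an equilibrium:
\begin{equation}\label{eq:relation}
  \sum_k\kappa_kc^{\nu_k}\zeta_k=0 .
\end{equation}
The system is called complex balanced if it has such a point. In that case every positive stoichiometric compatibility class contains exactly one equilibrium, and this equilibrium is complex balanced \cite{HJ1972}. We need this fact only to name the point $c$ in the statement of Theorem~\ref{thm:main}.

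\subsubsection{Lyapunov functions}

A trajectory of \eqref{eq:ode} stays in its compatibility class, so stability is understood relative to the class, as usual.

\begin{definition}\label{def:lya}
Let $c$ be a positive equilibrium of \eqref{eq:ode}. A smooth function $\V$ on $\R^d_{>0}$ is a (strict) \emph{Lyapunov function} at $c$ if, for all $x\in(c+S)\cap\R^d_{>0}$,
\[
  \V(x)\ge0\qquad\text{and}\qquad\nabla\V(x)\cdot f(x)\le0,
\]
and each inequality is an equality precisely when $x=c$.
\end{definition}

\subsection{Product form stationary distributions}

Given $c\in\R^d_{>0}$ and a non-empty set $\Gamma\subset\Z^d_{\ge0}$, define
\begin{equation}\label{eq:pi}
  \pi^V(x)=\prod_{i=1}^d e^{-Vc_i}\frac{(Vc_i)^{x_i}}{x_i!},\qquad
  Z^V_\Gamma=\sum_{y\in\Gamma}\pi^V(y),\qquad
  \pi^V_\Gamma(x)=\frac{\pi^V(x)}{Z_\Gamma^V}\quad(x\in\Gamma).
\end{equation}
Since $\pi^V$ is a probability distribution on $\Z^d_{\ge0}$, we have $Z^V_\Gamma\le1$.

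\begin{theorem}[\cite{ACK2010}]\label{thm:ACK}
If $c$ is complex balanced, then $\pi^V$ is stationary for the chain with rates $\lambda_k^V$, and $\pi_\Gamma^V$ is its stationary distribution on each irreducible component $\Gamma$.
\end{theorem}

This theorem explains the interest of the formulas \eqref{eq:pi}. The proof below uses only the formulas themselves.

\section{Complex balanced systems}\label{sec:main}

All limits are taken along an arbitrary sequence of volumes $V\to\infty$, which need not be integers. We work with counts $x^V$; the corresponding concentrations, written $\tilde x^V$ in \cite{ACGW2015}, are $x^V/V$.

\begin{theorem}[{\cite[Theorem~8]{ACGW2015}}]\label{thm:main}
Consider a complex balanced mass-action system, and states $x^V\in\Z^d_{\ge0}$ with $x^V/V\to\tilde x\in\R^d_{>0}$. Let $c$ be the complex balanced equilibrium in the positive stoichiometric compatibility class of $\tilde x$, and use it in \eqref{eq:V} and \eqref{eq:pi}. Then the following hold.
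\begin{itemize}
\item[(a)] $-V^{-1}\ln\pi^V(x^V)\to\V(\tilde x)$.
\item[(b)] If $\Gamma^V$ is an irreducible component containing $x^V$ for each $V$, then
\[
  V^{-1}\ln Z^V_{\Gamma^V}\to0\qquad\text{and}\qquad -V^{-1}\ln\pi^V_{\Gamma^V}(x^V)\to\V(\tilde x).
\]
\item[(c)] $\V$ is a Lyapunov function at $c$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Stirling's formula, $\ln n!=n\ln n-n+O(\ln n)$, gives
\[
  -\frac1V\ln\pi^V(x^V)=\frac1V\sum_{i=1}^d\big[\ln(x_i^V!)-x_i^V\ln(Vc_i)+Vc_i\big]
  =\V\Big(\frac{x^V}{V}\Big)+O\Big(\frac{\ln V}{V}\Big)\to\V(\tilde x).
\]

(b) Since $c-\tilde x\in S$, we can write $c-\tilde x=\sum_ka_k\zeta_k$. After adding a large multiple of \eqref{eq:relation}, we may assume that every $a_k\ge0$. Put $N=\lfloor\sqrt V\rfloor$, and let a \emph{batch} consist of $n_k=\lfloor Na_k\rfloor$ firings of reaction $k$, for each $k$. Define
\begin{equation}\label{eq:batch}
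  w=\sum_kn_k\nu_k,\qquad u=\sum_kn_k\zeta_k,\qquad y^V=x^V+Nu .
\end{equation}
Thus $w$ is the sum of the reactants of a batch, and $u$ is its net effect.

A batch can be fired, in any order, from any state $x\ge w$. Indeed, after $r_k\le n_k$ firings of each reaction $k$, the state is at least $\sum_k(n_k-r_k)\nu_k$, which covers the reactants of every remaining firing. So by \eqref{eq:closed},
\begin{equation}\label{eq:step}
  x\in\Gamma^V\ \text{ and }\ x\ge w\quad\Longrightarrow\quad x+u\in\Gamma^V .
\end{equation}

Because $n_k/V\to0$ and $Nn_k/V\to a_k$, we have $w/V\to0$ and $y^V/V\to c$. As $\tilde x$ and $c$ are positive, both $x^V\ge w$ and $y^V\ge w$ hold for large $V$. The points $x^V+ju$, $0\le j\le N$, lie on the segment from $x^V$ to $y^V$, so they too are all at least $w$. Applying \eqref{eq:step} $N$ times shows that $y^V\in\Gamma^V$. Hence $\pi^V(y^V)\le Z^V_{\Gamma^V}\le1$, and part (a), applied to the sequence $y^V$, gives
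\[
  0\le-V^{-1}\ln Z^V_{\Gamma^V}\le-V^{-1}\ln\pi^V(y^V)\to\V(c)=0 .
\]
This is the first limit. The second follows from it and (a), since $\pi^V_{\Gamma^V}(x^V)=\pi^V(x^V)/Z^V_{\Gamma^V}$.

(c) The function $\V$ is strictly convex on $\R^d_{>0}$ and vanishes at $c$ together with its gradient, so $\V(x)>0$ for $x\ne c$. Let $x\in(c+S)\cap\R^d_{>0}$ and $\theta=\nabla\V(x)$, so that $\theta_i=\ln(x_i/c_i)$. We use the inequality $e^\alpha(\beta-\alpha)\le e^\beta-e^\alpha$, which is strict unless $\alpha=\beta$, and then \eqref{eq:balance} with $h(z)=e^{\theta\cdot z}$:
\[
  \nabla\V(x)\cdot f(x)=\sum_k\kappa_kc^{\nu_k}e^{\theta\cdot\nu_k}\,(\theta\cdot\nu_k'-\theta\cdot\nu_k)
  \le\sum_k\kappa_kc^{\nu_k}\big(e^{\theta\cdot\nu_k'}-e^{\theta\cdot\nu_k}\big)=0 .
\]
Equality holds at $x=c$. Conversely, equality forces $\theta\cdot\zeta_k=0$ for all $k$. Since $x-c\in S$, we then have $0=\theta\cdot(x-c)=\sum_i(\ln x_i-\ln c_i)(x_i-c_i)$, and so $x=c$.
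\end{proof}

In Example~\ref{ex:enzyme}, the coefficients $a_k$ equal $3$ for the two reactions that were fired and $0$ for the other two, and $y^V$ is exactly $Vc$.

\section{Discussion}\label{sec:discussion}

The proof is short because it asks for less than a description of $\Gamma^V$. A single state within $o(V)$ of $Vc$ is enough. The state $y^V$ need not lie in the compatibility class of $Vc$, so no auxiliary equilibria are required. The batch size $\sqrt V$ is large enough for rounding to be negligible and small enough for the reactants never to run out.

The argument also shows where each hypothesis enters. Part (b) uses only that $\Gamma^V$ is closed and that $c$ is a positive equilibrium with $c-\tilde x\in S$. Irreducibility and complex balance are needed to interpret \eqref{eq:pi} through Theorem~\ref{thm:ACK}, and complex balance is needed again in (c). The positivity of $\tilde x$ is what makes the first batch possible, and it cannot be dropped. For the network $2A\rightleftharpoons A+B$ and integer $V$, the single state $(0,V)$ is an irreducible component. The potential on this component is zero, whereas the continuous extension of $\V$ is positive at $(0,1)$.

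The results of \cite{ACGW2015} on birth-death processes and on other systems that are not complex balanced are separate from Theorem~\ref{thm:main}, and we have not considered them here.

\end{document}
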